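\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\sn}{{\rm sn}}
\newcommand{\V}{{\rm V}}
\newcommand{\A}{{\rm A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[The optimal upper Ricci bound for volume comparison]{The Optimal Upper Ricci Bound for Volume Comparison in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the sharp lower bound, with its equality case, for the volume of a geodesic ball of any radius up to the injectivity radius in a $3$-manifold where the sum of the two largest Ricci eigenvalues is bounded above. We prove that this hypothesis is the weakest possible among those defined by convex cones: any such upper bound which does not imply it is satisfied by complete metrics with a pole and arbitrarily small total volume. In every dimension $n\geq4$ there are such metrics with negative Ricci curvature.
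\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian $n$-manifold, let $\V_M(p,t)$ be the volume of the open geodesic ball $B_t(p)$, and let $\mathbb M^n_\kappa$ be the simply connected space form of curvature $\kappa$. The two classical volume comparison theorems (see \cite{Chavel}) have hypotheses of different strength. The Bishop--Gromov inequality
$$
\V_M(p,t)\leq \V_{\mathbb M^n_\kappa}(t)
$$
needs only $\Ric\geq(n-1)\kappa$. The Bishop--G\"unter inequality\footnote{We set $\pi/\sqrt\kappa=\infty$ if $\kappa\leq0$. All manifolds in the statements are smooth and complete.}
\begin{equation}\label{gunther}
\V_M(p,t)\geq \V_{\mathbb M^n_\kappa}(t),\qquad t\leq\min\{\inj(p),\pi/\sqrt\kappa\},
\end{equation}
assumes that every sectional curvature is at most $\kappa$. Kloeckner and Kuperberg \cite{KK} and Kwong \cite{Kwong} have refined (\ref{gunther}), in terms of quantities that involve more than the Ricci curvature in the radial direction.

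Gimeno \cite{Gimeno} discovered that for $n=3$ inequality (\ref{gunther}) already follows from
$$
\Ric\leq2\kappa .
$$
He applies the Gauss--Bonnet theorem to the second variation of the area of geodesic spheres, a combination which for minimal surfaces goes back to Schoen and Yau \cite{SY}. He also observes that complex hyperbolic space violates the analogous statement in higher dimension. Recently Huang and Peng \cite{HP} used the same formula in the opposite direction. They obtained upper volume bounds, with monotonicity and rigidity, from a nonpositive lower bound on the sum of the two smallest Ricci eigenvalues.

Some restriction on the radius is needed in (\ref{gunther}): by Lohkamp's theorem \cite{Lohkamp}, every manifold of dimension at least $3$ has a complete metric with
$$
\Ric<0\qquad\text{and}\qquad\vol(M)<\infty .
$$
The purpose of this paper is to determine how far Gimeno's theorem extends within the injectivity radius. We find the optimal bound for every radius and the optimal curvature hypothesis. Beyond that hypothesis, and also beyond dimension $3$, we show that finite volume is possible even when $p$ is a \emph{pole}, that is, when $\inj(p)=\infty$.

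\section{Main Results}

In dimension $3$ we denote the eigenvalues of the Ricci tensor by $\rho_1\leq\rho_2\leq\rho_3$. Let $\sn_\kappa$ be the solution of $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$. For all $t\geq0$ put
$$
\A_\kappa(t)=4\pi\,\sn_\kappa^2(t),\qquad \V_\kappa(t)=\int_0^t\A_\kappa(r)\,dr .
$$
Thus $\V_\kappa(t)=\V_{\mathbb M^3_\kappa}(t)$ for $t\leq\pi/\sqrt\kappa$, but $\V_\kappa$ continues to grow after that radius.

\begin{theorem}\label{main}
Let $(M,g)$ be a $3$-dimensional Riemannian manifold, let $p\in M$, and let $t\leq\inj(p)$ be a positive number. Suppose that on $B_t(p)$
\begin{equation}\label{hyp}
\rho_2+\rho_3\leq4\kappa .
\end{equation}
Then
\begin{equation}\label{bound}
\V_M(p,t)\geq\V_\kappa(t).
\end{equation}
Equality holds if and only if $t\leq\pi/\sqrt\kappa$ and $B_t(p)$ is isometric to a ball of radius $t$ in $\mathbb M^3_\kappa$. Moreover, the function
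$$
s\mapsto\frac{\V_M(p,s)-\V_\kappa(s)}{\A_\kappa(s)}
$$
is nondecreasing for $0<s<\min\{t,\pi/\sqrt\kappa\}$.
\end{theorem}

Although equality is never attained for $t>\pi/\sqrt\kappa$, the bound is optimal there too, even under Gimeno's hypothesis.

\begin{theorem}\label{sharp}
For all $\kappa>0$ and $\varepsilon>0$ there is a complete metric on $M=\R^3$ with a pole $p$ and $\Ric\leq2\kappa$ such that
$$
\V_M(p,t)\leq(1+\varepsilon)\V_\kappa(t)\qquad\text{for all }t>0.
$$
\end{theorem}

These two theorems give the sharp form of the infinite volume statement in \cite{Gimeno}.

\begin{corollary}
If a $3$-dimensional Riemannian manifold with a pole $p$ satisfies $\rho_2+\rho_3\leq4\kappa$ for some $\kappa>0$, then
$$
\liminf_{t\to\infty}\frac{\V_M(p,t)}{t}\geq\frac{2\pi}{\kappa},
$$
and the constant is best possible.
\end{corollary}

Our principal result is that (\ref{hyp}) cannot be weakened. By an \emph{upper curvature cone} we mean a convex cone $\mathcal C$ of symmetric $3\times3$ matrices which is invariant under conjugation by $O(3)$ and has $-I$ in its interior. Each of the conditions ${\rm sec}\leq\kappa$, $\Ric\leq2\kappa$, $\rho_2+\rho_3\leq4\kappa$ and $\scal\leq6\kappa$ has the form $\Ric-2\kappa g\in\mathcal C$ for such a cone.

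\begin{theorem}\label{cones}
Let $\mathcal C$ be an upper curvature cone, let $\kappa\in\R$, and let $\mathcal M$ be the class of Riemannian $3$-manifolds with $\Ric-2\kappa g\in\mathcal C$ at every point. The following are equivalent.
\begin{enumerate}
\item[(i)] The two largest eigenvalues of every matrix in $\mathcal C$ have nonpositive sum.
\item[(ii)] $\V_M(p,t)\geq\V_\kappa(t)$ whenever $M\in\mathcal M$ and $t\leq\inj(p)$.
\item[(iii)] There are $t,c>0$ such that $\V_M(p,t)\geq c$ whenever $M\in\mathcal M$ and $t\leq\inj(p)$.
\item[(iv)] Every $M\in\mathcal M$ with a pole has infinite volume.
\end{enumerate}
\end{theorem}

This rests on the first case of the next theorem. The second case shows that in higher dimensions an upper Ricci bound gives no lower volume bound of any kind within the injectivity radius at a point.

\begin{theorem}\label{examples}
Let $\Lambda,\varepsilon>0$.
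\begin{enumerate}
\item[(a)] For every $\eta>0$ there is a complete metric $g$ on $\R^3$ with a pole such that
$$
\Ric+\eta\,\scal\cdot g\leq-\Lambda g,\qquad\vol(\R^3,g)<\varepsilon .
$$
\item[(b)] For every $n\geq4$ there is a complete metric $g$ on $\R^n$ with a pole such that
$$
\Ric\leq-\Lambda g,\qquad\vol(\R^n,g)<\varepsilon .
$$
\end{enumerate}
\end{theorem}

Finally, one might hope for a reverse Bishop--Gromov theorem, saying that $\V_M(p,t)/t^3$ is nondecreasing when $\Ric\leq0$. This is false, and the power $2$ in the monotone quantity $(\V_M(p,t)-\frac43\pi t^3)/t^2$ of Theorem \ref{main} cannot be increased.

\begin{proposition}\label{nonmono}
For all $\gamma>2$ and $\varepsilon>0$ there are a complete metric on $M=\R^3$ with a pole $p$ and $\Ric<0$, and a radius $R>1$, such that
$$
\frac{\V_M(p,R)}{R^\gamma}<\varepsilon\Big(\V_M(p,1)-\frac43\pi\Big).
$$
\end{proposition}

\begin{remark}
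The proof in \cite{Gimeno} uses the curvature only through the sum of two Ricci curvatures. Hence (\ref{bound}) is implicit there for $t\leq\pi/(2\sqrt\kappa)$. For $\kappa>0$ that proof, in the arXiv version, divides by $\sin(2\sqrt\kappa\,t)$ and so stops at this radius. We reach all radii by writing the volume deficit as an integral with a nonnegative kernel. The monotone quotient in Theorem \ref{main} is the one considered in \cite{HP} for lower bounds. The rigidity argument of \cite{HP} uses mean curvature comparison, which is not available under upper bounds.
\end{remark}

\begin{remark}
Condition (\ref{hyp}) can be much better than a bound on $\rho_3$. The Berger sphere obtained from the unit $3$-sphere by stretching the Hopf fibres by a factor $\lambda\geq1$ has Ricci eigenvalues $4-2\lambda^2$, $4-2\lambda^2$, $2\lambda^2$. So (\ref{hyp}) holds with $\kappa=1$ for every $\lambda$, whereas $\Ric\leq2\kappa$ requires $\kappa\geq\lambda^2$.
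\end{remark}

\begin{remark}
With no curvature hypothesis, Proposition \ref{identity} below gives
$$
\V_M(p,t)\geq\frac43\pi t^3-\frac12\int_{B_t(p)}(t-r)^2(\rho_2+\rho_3)\,d\V_g,\qquad t\leq\inj(p),
$$
where $r$ is the distance to $p$. This contains the estimate of \cite{Gimeno} in terms of $\int_M\max\{\rho_3,0\}\,d\V_g$.
\end{remark}

\section{Proof of the Main Results}

All the proofs concern metrics of the form $g=dr^2+g_r$, where $g_r$ is a family of metrics on $\Sp^{n-1}$. A prime denotes $\partial_r$, and $g_{\Sp}$ is the unit round metric. Let $S=\frac12g_r^{-1}g_r'$ be the shape operator and let $H=\tr S$. For $X,Y$ tangent to the spheres, the Riccati, Codazzi and Gauss equations give
\begin{equation}\label{ricci}
\begin{aligned}
\Ric(\partial_r,\partial_r)&=-H'-|S|^2,\\
\Ric(\partial_r,X)&=(\dv S-dH)(X),\\
\Ric(X,Y)&=\Ric_{g_r}(X,Y)-g_r\big((S'+HS)X,Y\big).
\end{aligned}
\end{equation}
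If $u=u(r)$ and $v=u'$, the formula for a conformal change reads
\begin{equation}\label{conformal}
\Ric_{e^{2u}g}=\Ric_g-(n-2)\big(v^2g_r+v\,g_r(S\cdot,\cdot)\big)-vHg-v'\big((n-1)dr^2+g_r\big).
\end{equation}
Suppose that $g_r$ is defined for all $r>0$ and that $g$ closes up at $r=0$ as a smooth rotationally symmetric metric. Then the radial lines are minimizing geodesics, so $g$ is a complete metric on $\R^n$ with a pole at the origin. All our examples are of this kind. We fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

Now let $n=3$. Let $J$ be the area density of $g_r$ with respect to $g_\Sp$, let $K$ be the Gauss curvature of $g_r$, and put
$$
T=\scal-\Ric(\partial_r,\partial_r)\leq\rho_2+\rho_3 .
$$
Since $J'=HJ$, the trace of the last equation in (\ref{ricci}) is
\begin{equation}\label{J}
J''=(2K-T)J .
\end{equation}

\begin{proposition}\label{identity}
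Let $(M,g)$ be a $3$-dimensional Riemannian manifold. For every $\kappa\in\R$ and every positive number $t\leq\inj(p)$,
$$
\V_M(p,t)-\V_\kappa(t)=\frac12\int_{B_t(p)}\sn_\kappa^2(t-r)\,(4\kappa-T)\,d\V_g .
$$
\end{proposition}

\begin{proof}
By continuity we may assume $t<\inj(p)$. Use polar coordinates at $p$, and let $\A(r)$ be the area of $\partial B_r(p)$. Integrating (\ref{J}) and applying the Gauss--Bonnet theorem gives Gimeno's formula $\A''=8\pi-\int_{\partial B_r(p)}T$. Since $\A_\kappa''+4\kappa\A_\kappa=8\pi$, the function $Z=\A-\A_\kappa$ satisfies
$$
Z''+4\kappa Z=\int_{\partial B_r(p)}(4\kappa-T),\qquad Z(0)=Z'(0)=0 .
$$
The function $\psi(r)=\frac12\sn_\kappa^2(t-r)$ satisfies $\psi''+4\kappa\psi=1$ and $\psi(t)=\psi'(t)=0$. Two integrations by parts give $\int_0^tZ=\int_0^t\psi\,(Z''+4\kappa Z)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $T\leq4\kappa$, inequality (\ref{bound}) follows from Proposition \ref{identity}. So does the monotonicity, because for $0<r<s<\pi/\sqrt\kappa$ the quotient $\sn_\kappa(s-r)/\sn_\kappa(s)$ is positive and has $s$-derivative $\sn_\kappa(r)/\sn_\kappa^2(s)>0$.

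Suppose that equality holds in (\ref{bound}). The kernel vanishes for only finitely many $r\in[0,t]$, so $T=4\kappa$ for $0<r<t$. From $T\leq\rho_2+\rho_3\leq4\kappa$ we get $\Ric(\partial_r,\partial_r)=\rho_1$. Hence $\partial_r$ is an eigenvector of $\Ric$, and $\dv S=dH$ by (\ref{ricci}). The first variation formula for the Gauss curvature now gives
$$
(KJ)'=J\,\dv(\dv S-dH)=0 .
$$
As $r\to0$ the metrics $r^{-2}g_r$ converge smoothly to $g_\Sp$, so $KJ\equiv1$. By (\ref{J}) we have $J''+4\kappa J=2$ along every radial geodesic, and therefore $J=\sn_\kappa^2(r)$. Since $J>0$ for $0<r<t$, this forces $t\leq\pi/\sqrt\kappa$.

Moreover $H=2\sn_\kappa'/\sn_\kappa$ is constant on each sphere, so the trace-free part of $S$ is divergence-free. As in Hopf's theorem on constant mean curvature spheres \cite{Hopf}, it is the real part of a holomorphic quadratic differential on a $2$-sphere, and so it vanishes. Thus $S=(\sn_\kappa'/\sn_\kappa)I$ and $g_r=\sn_\kappa^2(r)g_\Sp$. The converse is clear. \qed

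\subsection{Proof of Theorem \ref{sharp}}
By scaling we take $\kappa=1$. The example is a chain of almost round spheres joined by thin necks. Let $\phi\geq0$ be a nonzero smooth function supported in $[2,3]\subset(\pi/2,\pi)$. For $\delta>0$ solve
$$
y''+4y=2+\delta\phi,\qquad y(0)=y'(0)=0 .
$$
Then $y=\sin^2r+\delta z$, where $z$ is bounded, is independent of $\delta$, and vanishes on $[0,2]$. For small $\delta$ we have $y>0$ and $y'<0$ on $[2,3]$.

The function $E=(y')^2+4y^2-4y$ vanishes on $[0,2]$ and satisfies $E'=2\delta\phi y'$. So $E\leq0$ everywhere, and $E$ is a negative constant on $[3,\infty)$. At a zero of $y$ we would have $E\geq0$. Hence $y>0$ on $(0,\infty)$.

Put $w=\sqrt y$ and $g=dr^2+w^2g_\Sp$. This metric is round near the origin. Its radial Ricci eigenvalue is
$$
-\frac{2w''}{w}=\frac{(y')^2-2yy''}{2y^2}=2+\frac{E-2\delta\phi y}{2y^2}\leq2 .
$$
By (\ref{J}), the other two eigenvalues equal $(2-y'')/(2y)=2-\delta\phi/(2y)\leq2$. Finally,
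$$
\V_M(p,t)-\V_1(t)\leq4\pi\delta\sup|z|\,\max\{t-2,0\},
$$
which is at most $\varepsilon\V_1(t)$ for all $t$ if $\delta$ is small. \qed

\subsection{Proof of Theorem \ref{examples} (a)}
Write $\Ric^\eta_g=\Ric_g+\eta\scal_g\cdot g$. This bilinear form does not change when $g$ is multiplied by a constant. Both parts of the theorem reduce to the construction of a metric with a periodic end.

\begin{lemma}\label{finish}
Let $\eta\geq0$. Let $G=dr^2+G_r$ be a smooth metric on $\R^n$, rotationally symmetric near the origin, such that $G_r$ is periodic in $r$ for large $r$ and $\Ric^\eta_G<0$. Then for all $\Lambda,\varepsilon>0$ there is a complete metric $g$ on $\R^n$ with a pole, with $\Ric^\eta_g\leq-\Lambda g$, and with volume less than $\varepsilon$.
\end{lemma}

\begin{proof}
By periodicity, $\Ric^\eta_G\leq-2cG$ for some $c>0$, and $S$ and $\vol(G_r)$ are bounded for $r\geq1$. Choose a smooth $\varphi:[0,\infty)\to(0,1]$ with $\varphi=1$ on $[0,1]$ and $\varphi(x)=1/x$ for $x\geq2$. Put $g=\varphi(r/R)^2G$.

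The first two derivatives of $\log\varphi(r/R)$ are uniformly $O(1/R)$. So (\ref{conformal}) and its trace give $\Ric^\eta_g\leq-cG\leq-cg$ for large $R$. Since $\int_0^\infty\varphi=\infty$, the metric $g$ is complete with a pole. Since $\int_0^\infty\varphi^n<\infty$, it has finite volume. Now multiply $g$ by a small constant.
\end{proof}

Let $n=3$. As $\Ric^\eta<0$ implies $\scal<0$, it suffices to treat $0<\eta<1/4$.

\medskip\noindent\emph{Step 1: reduction to ordinary differential inequalities.}
Let $g_r$ be a smooth family of metrics on $\Sp^2$, and consider $dr^2+L^2g_r$ for a large constant $L$. The operator $S$ does not depend on $L$. In orthonormal frames the mixed term of (\ref{ricci}) is $O(L^{-1})$ and the intrinsic term is $O(L^{-2})$, uniformly on compact sets.

Suppose that at each $x\in\Sp^2$, locally in $r$, the forms $g_r(x)$ are diagonal in a fixed basis, and write $S={\rm diag}(m+\sigma,m-\sigma)$. Then as $L\to\infty$ the Ricci eigenvalues converge, uniformly on compact sets, to $-Q_0,-Q_+,-Q_-$, where
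\begin{equation}\label{Q}
Q_0=2m'+2m^2+2\sigma^2,\qquad Q_\pm=m'+2m^2\pm(\sigma'+2m\sigma).
\end{equation}
Put $Q=Q_0+Q_++Q_-=4m'+6m^2+2\sigma^2$. We call a pair of functions $(m,\sigma)$ of $r$, or a velocity $(m',\sigma')$ at a point $(m,\sigma)$ of the plane, \emph{admissible} if
\begin{equation}\label{adm}
Q_i+\eta Q>0\qquad\text{for }i\in\{0,+,-\}.
\end{equation}
The admissible velocities at a point form an open convex set. Admissibility is preserved by $\sigma\mapsto-\sigma$. It is also preserved when the point is multiplied by $\lambda>0$ and the velocity by $\lambda^2$. A pair $(m,0)$ is admissible if $m>0$ and $m'\geq-m^2$.

\medskip\noindent\emph{Step 2: from expansion to contraction.}
We claim that there is a smooth admissible pair $(m_*,\sigma_*)$ on $\R$ which equals $(1,0)$ for $r\leq2$ and is constant for large $r$, with $m_*=-b<0$ there.

Consider the closed sector of the half-plane $\sigma\geq0$ between the rays through $(1,0)$ and $(-\eta,1)$, with the origin removed. The zero velocity is admissible on both rays. Indeed, at $(-\eta,1)$ it gives $Q_0>0$, $Q_\pm>-2\eta$ and $Q>2$. Also, at every point of the sector there is an admissible velocity with $m\sigma'-\sigma m'>0$:
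\begin{itemize}
\item If $0\leq\sigma\leq m$, take $(m',\sigma')=\lambda(1,1+\eta)$ with $\lambda$ large. Then $Q_i+\eta Q\geq3\eta\lambda-O(1)$ and $m\sigma'-\sigma m'\geq\lambda\eta m$.
\item Otherwise $D=\sigma^2-m^2>0$. Take $(m',\sigma')=(-2m^2-\eta D,-2m\sigma)$. Then $Q_0=(2-2\eta)D$, $Q_\pm=-\eta D$ and $Q=(2-4\eta)D$, so (\ref{adm}) holds because $\eta<1/4$. Here $m\sigma'-\sigma m'=\eta\sigma D$.
\end{itemize}
Use a partition of unity on the unit arc of the sector and extend homogeneously with degree $2$. This gives a smooth field $X$ of admissible velocities with positive angular component.

Along the integral curve of $X$ from $(1,0)$, the logarithm of the radius has bounded derivative with respect to the angle. So the curve reaches the second ray in finite time. Near its two endpoints $\lambda X$ is admissible for all $\lambda\in[0,1]$, by openness and convexity. We can therefore slow the curve down near its endpoints so that it extends smoothly by constants. A translation in $r$ proves the claim.

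\medskip\noindent\emph{Step 3: a family of blocks.}
For $a\geq1$ let $\sigma_a(r)=\zeta(r-a)\sigma_*(r)$. This function is supported in $[2,a+1]$, and $\sigma_1\equiv0$. As the $\sigma_a$ are bounded in $C^1$, there is a constant $m_0\geq\sup|m_*|$ such that $(m_0,\sigma_a)$ is admissible for all $a$.

Let $N\geq2$ and $\ell=N+3$. For $a\in[1,N]$ and $y\in(0,1/m_0]$ define
$$
m_{a,y}(r)=\begin{cases}
m_*(r),&0\leq r<a,\\
m_0,&a\leq r<a+1,\\
(r-a-1+y)^{-1},&a+1\leq r<N+2,\\
1,&N+2\leq r\leq\ell .
\end{cases}
$$
The pair $(m_{a,y},\sigma_a)$ is admissible on each of the four pieces, up to its endpoints. All jumps of $m_{a,y}$ are upward, and $m_{a,y}=1$ on $[0,1)$ and on $[\ell-1,\ell]$. The integral
$$
I(a,y)=\int_0^\ell m_{a,y}\,dr=\int_0^am_*\,dr+m_0+\log\frac{N+1-a+y}{y}+1
$$
tends to $+\infty$ as $y\to0$. On the other hand,
$$
I(a,1/m_0)\leq C-ba+\log N
$$
with $C$ independent of $a$ and $N$. Fix $N$ so large that $bN>2C+2\log N$. By the intermediate value theorem, for $a_1,a_2\in[1,N]$,
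\begin{equation}\label{balance}
\max\{a_1,a_2\}=N\quad\Longrightarrow\quad I(a_1,y)+I(a_2,y)=0\ \text{ for some }y .
\end{equation}

\medskip\noindent\emph{Step 4: a loop of conformal structures.}
Since $\Sp^2$ has no line field, we shear it in two charts in turn. Choose distinct points $x_1,x_2\in\Sp^2$ and smooth functions $a_1,a_2:\Sp^2\to[1,N]$ such that $a_j=1$ near $x_j$ and $\max\{a_1,a_2\}\equiv N$. Let $(\theta_j,\omega_j)$ be a $g_\Sp$-orthonormal coframe on $\Sp^2\setminus\{x_j\}$.

Let $\sigma(r,x)$ be $4\ell$-periodic in $r$, and given on the four consecutive intervals of length $\ell$ in $[0,4\ell]$ by the translates of
$$
\sigma_{a_1(x)},\quad-\sigma_{a_1(x)},\quad\sigma_{a_2(x)},\quad-\sigma_{a_2(x)} .
$$
Put $q=\int_0^r\sigma\,dr$ and
$$
h_r=e^{2q}\theta_j^2+e^{-2q}\omega_j^2,
$$
with $j=1$ on $[0,2\ell]$ and $j=2$ on $[2\ell,4\ell]$. The function $q$ vanishes for $r$ near $0$, $2\ell$ and $4\ell$. On the $j$-th of these two intervals it also vanishes for $x$ near $x_j$. Hence $h_r$ extends to a smooth $4\ell$-periodic family of metrics on all of $\Sp^2$.

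\medskip\noindent\emph{Step 5: the area density.}
We look for $g_r=Jh_r$ with $J(r,x)>0$ periodic in $r$. Its principal curvatures are $m\pm\sigma$ with $m=J'/(2J)$, and
$$
JQ_0=J''-\frac{(J')^2}{2J}+2\sigma^2J,\qquad JQ_\pm=\frac12J''\pm(\sigma J)' .
$$
So (\ref{adm}) takes the form
\begin{equation}\label{concave}
c_iJ''+\Phi_i(r,x,J,J')>0,\qquad i\in\{0,+,-\}.
\end{equation}
Here the $c_i$ are positive constants, and the $\Phi_i$ are smooth for $J>0$. As functions of $(J,J')$, the $\Phi_i$ are \emph{concave} and homogeneous of degree one.

Fix $x$, and take $y$ from (\ref{balance}) for $a_1(x),a_2(x)$. Let $m$ be the periodic function formed by two copies of $m_{a_1(x),y}$ followed by two copies of $m_{a_2(x),y}$. It has mean zero, so $J_x=\exp(2\int_0^rm)$ is periodic. The function $J_x$ is Lipschitz and piecewise smooth, it equals $e^{2r}$ on $[-1,1]$, and its derivative jumps only upward. Hence the left sides of (\ref{concave}), as distributions in $r$, are bounded below by a constant $c>0$.

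Convolve $J_x$ with a nonnegative mollifier supported in $[-\delta,\delta]$. By Jensen's inequality and the smoothness of $\Phi_i$ in $r$, the left sides of (\ref{concave}) for the mollified function are at least $c-O(\delta)$. Taking $\delta$ small and dividing by a constant, we get a smooth positive periodic solution $\tilde J_x$ of (\ref{concave}) at $x$ which equals $e^{2r}$ on $[-\frac12,\frac12]$.

The inequalities are strict and periodic in $r$, so the same function $\tilde J_x$ solves them at all points of a neighbourhood of $x$. Combine finitely many of the $\tilde J_x$ by a partition of unity on $\Sp^2$. The inequalities (\ref{concave}) are concave in $J$ and contain no $x$-derivatives, so the result $J(r,x)$ solves them everywhere. It equals $e^{2r}$ for $|r|\leq\frac12$.

\medskip\noindent\emph{Step 6: closing up.}
By Step 1 and periodicity, $G=dr^2+L^2Jh_r$ satisfies $\Ric^\eta_G<0$ on $r\geq0$ for large $L$. Near $r=0$ it equals $dr^2+L^2e^{2r}g_\Sp$. For $-\log(2L)<r\leq0$ define instead
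$$
G=dr^2+w^2g_\Sp,\qquad w=Le^r-\zeta(r+2)\frac{e^{-r}}{4L}.
$$
For $r\leq-2$ we have $w=\sinh(r+\log(2L))$, which gives a hyperbolic ball. On $[-2,0]$ we have $w''>0$ and $w'>1$ for large $L$, so the sectional curvature is negative there. After a translation in $r$, Lemma \ref{finish} applies. \qed

\subsection{Proof of Theorem \ref{examples} (b)}
Let $k=n-1\geq3$. By Lohkamp's theorem \cite{Lohkamp}, $\Sp^k$ has a metric $h$ with $\Ric_h<0$. A symmetric $2$-tensor, which we identify with an endomorphism, is called TT if it is trace-free and divergence-free with respect to $h$.

\begin{lemma}\label{TT}
There are TT tensors $A,B$ such that $B\cos s-A\sin s$ has no zero on $\Sp^k$ for any $s\in\R$.
\end{lemma}

\begin{proof}
We use York's decomposition \cite{York}. Let $\mathcal DX$ be the trace-free part of the Lie derivative $\mathcal L_Xh$. The operator $\mathcal D^*\mathcal D$ is elliptic; let $\mathcal G$ be its Green operator. Then $\Pi=I-\mathcal D\mathcal G\mathcal D^*$ maps smooth trace-free tensors to smooth TT tensors. It is a pseudodifferential operator of order zero. Its principal symbol at $\xi$ is the orthogonal projection onto the trace-free tensors that annihilate $\xi$.

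Let $\xi,e,f$ be orthonormal vectors at a point $x$. Choose a function $\phi$ with $\phi(x)=0$ and $\nabla\phi(x)=\xi$. Choose a trace-free tensor $E$, supported where $d\phi\neq0$, with $E(x)=e\otimes e-f\otimes f$. By the defining property of the principal symbol,
$$
\Pi\big(\cos(\lambda\phi)E\big)(x)\longrightarrow E(x)\qquad\text{as }\lambda\to\infty .
$$
Since $k\geq3$, these values $E(x)$ span the trace-free tensors at $x$. So evaluation of TT tensors at $x$ is onto. By compactness, there is a finite-dimensional space $\mathcal E$ of TT tensors on which evaluation at every point is onto.

It follows that the solutions $(A,B,s,x)$ of $B(x)\cos s=A(x)\sin s$ form a submanifold of $\mathcal E^2\times\Sp^1\times\Sp^k$ of codimension $k(k+1)/2-1>k+1$. Its dimension is less than that of $\mathcal E^2$, so its projection to $\mathcal E^2$ is not onto.
\end{proof}

For small $\delta>0$ consider the periodic metric
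$$
G_0=ds^2+h_s,\qquad h_s=h\big(e^{2\delta(A\cos s+B\sin s)}\,\cdot\,,\cdot\big).
$$
The volume form of $h_s$ does not depend on $s$, so $H=0$. Moreover
$$
S=\delta(B\cos s-A\sin s)+O(\delta^2)
$$
in $C^1$. By (\ref{ricci}) and Lemma \ref{TT}, the radial entry of $\Ric_{G_0}$ is at most $-c\delta^2$ for some $c>0$, the mixed entries are $O(\delta^2)$, and the tangential block is $\Ric_h+O(\delta)$. So we can fix $\delta$ and $c_1>0$ with
$$
\Ric_{G_0}+\frac{n-2}{4}|S|^2h_s\leq-c_1G_0 .
$$
Let $G=e^{2u(s)}G_0$ and $v=u'$. Since $v^2I+vS\geq-\frac14|S|^2I$, formula (\ref{conformal}) shows that
\begin{equation}\label{slow}
\Ric_G<0\quad\text{wherever}\quad v'\geq-c_1/n,
\end{equation}
whatever the value of $v$.

Keep this family $h_s$ for $s\geq0$, and continue it to $s<0$ as any smooth family of metrics with $h_s=g_\Sp$ for $s\leq-1$. By (\ref{conformal}) there is a constant $C>0$ such that $\Ric_G\leq(Cv-v')G_0$ on $[-1,0]$ whenever $v\geq1$ and $v'\geq0$. Choose a smooth $u$ such that
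\begin{itemize}
\item $u=-\log\sinh(-s)$, and so $v=\coth(-s)>1$, for $s\leq-2$;
\item $v'>0$ on $[-2,-1]$, and $v'>Cv$ on $[-1,0]$;
\item $v'\geq-c_1/n$ on $[0,\infty)$, and $v=0$ for large $s$.
\end{itemize}
For $s\leq-2$ the metric $G$ is the Poincar\'e metric in the coordinate $|x|=e^s$, so it closes up smoothly. For $s\leq-1$,
$$
\Ric_G=-(n-2)(v^2-1)g_\Sp-v'\big((n-1)ds^2+g_\Sp\big)<0 .
$$
On $[-1,0]$ we have $\Ric_G<0$ by the choice of $C$, and on $[0,\infty)$ by (\ref{slow}). In the variable $r=\int_{-\infty}^se^u$ the metric $G$ is periodic for large $r$. So Lemma \ref{finish} applies with $\eta=0$. \qed

\subsection{Proof of Theorem \ref{cones}}
Theorem \ref{main} shows that (i) implies (ii). Statement (ii) implies (iii) and (iv), since $\V_\kappa(t)$ is positive and tends to infinity. Suppose that (i) fails. We claim that for some $\eta>0$ the cone $\mathcal C$ contains every symmetric matrix $E$ with $E+\eta(\tr E)I<0$.

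Take a matrix of $\mathcal C$ that violates (i), and average it with the conjugate in which its two largest eigenvalues are exchanged. We find ${\rm diag}(a,b,b)\in\mathcal C$ with $a\leq b$ and $b>0$. If $a=b$, then $0$ is an interior point of $\mathcal C$, so $\mathcal C$ contains all symmetric matrices.

If $a<b$, add a positive multiple of $-I$, rescale and conjugate. This gives $\tau\in(0,1/3)$ such that $\tau I-e\otimes e\in\mathcal C$ for all unit vectors $e$. By convexity, $\tau(\tr P)I-P\in\mathcal C$ for every positive definite $P$. With $\eta=\tau/(1-3\tau)$ and $P=-E-\eta(\tr E)I$, this matrix is $E$. The claim follows.

Hence the metrics of Theorem \ref{examples} (a) with $\Lambda>2|\kappa|(1+3\eta)$ belong to $\mathcal M$. They have a pole and arbitrarily small total volume, so (iii) and (iv) both fail. \qed

\subsection{Proof of Proposition \ref{nonmono}}
We let the cross-sections change their growth rates slowly in $\log r$. Slow variation on this scale is a familiar device for lower Ricci bounds; see for instance \cite{CN}. Fix $0<\delta<1$ with $2+2\delta<\gamma$. The segments from $(3,3)$ to $(3,\delta)$ and from $(3,\delta)$ to $(1+\delta,\delta)$ lie in the open set
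$$
\Omega=\{(\alpha,\beta):\ \alpha,\beta>0,\ \ \alpha^2+\beta^2>\alpha+\beta>1\}.
$$
So there is a smooth path $\Gamma:[0,1]\to\Omega$ from $(3,3)$ to $(1+\delta,\delta)$. For $z\in[0,1]$ and a constant $s_0>0$ put
$$
(\alpha_z,\beta_z)(r)=\Gamma\big(z-z\,\zeta(s_0^{-1}\log r)\big).
$$
Define $e_z,f_z$ by $re_z'=\alpha_ze_z$, $rf_z'=\beta_zf_z$ and $e_z(1)=f_z(1)=1$. Both functions equal $r^3$ if $r\leq1$ or $z=0$. For the principal curvatures $\alpha_z/r$ and $\beta_z/r$, the quantities $r^2Q_0$, $r^2Q_+$, $r^2Q_-$ of (\ref{Q}) equal
$$
\alpha_z^2+\beta_z^2-\alpha_z-\beta_z,\qquad\alpha_z(\alpha_z+\beta_z-1),\qquad\beta_z(\alpha_z+\beta_z-1),
$$
up to errors $O(1/s_0)$ that are uniform in $r$ and $z$. Fix $s_0$ so that all three are positive.

As $e_1f_1=O(r^{1+2\delta})$ for large $r$, there is $R>1$ with $\int_0^Re_1f_1\,dr<\varepsilon R^\gamma/7$. Choose a smooth $\chi:\Sp^2\to[0,1]$ which vanishes near a point $x_1$ and equals $1$ outside a set of such small area that
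\begin{equation}\label{small}
\int_{\Sp^2}\int_0^Re_{\chi(x)}f_{\chi(x)}\,dr\,dx<\frac{4\pi}{7}\varepsilon R^\gamma .
\end{equation}
With an orthonormal coframe $(\theta,\omega)$ on $\Sp^2\setminus\{x_1\}$, define for $r\leq R+1$ the smooth metric
$$
g=dr^2+L^2\Big(1+\frac1{Lr^2}\Big)^2\big(e_\chi^2\theta^2+f_\chi^2\omega^2\big).
$$
For $r\leq1$ this is $dr^2+(r+Lr^3)^2g_\Sp$, which is smooth at the origin and negatively curved. On $[1,R+1]$ the factor $1+1/(Lr^2)$ tends to $1$ smoothly as $L\to\infty$. So $\Ric<0$ for large $L$, by Step 1 above.

As $L\to\infty$, the quotient $L^{-2}(\V_M(p,1)-\frac43\pi)$ tends to $4\pi/7$, and $L^{-2}\V_M(p,R)$ tends to the left side of (\ref{small}). This gives the required inequality for large $L$.

It remains to make the metric complete. By (\ref{conformal}) there is $C>0$ such that $e^{2u}g$ has negative Ricci curvature on $[R,R+1)$ whenever $v\geq0$ and $v'\geq Cv$. Take $u=0$ on $[0,R+\frac12]$, with $e^{-Cr}v$ smooth, nondecreasing and equal to $(R+1-r)^{-2}$ near $R+1$. Then $e^{2u}g$ is complete on $\{r<R+1\}\cong\R^3$, has a pole, and agrees with $g$ on $B_R(p)$. \qed

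\end{document}
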